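\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\summ}[1]{\sum_{\substack{#1}}}
\newcommand{\GD}{\operatorname{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Sm}{S}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
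\renewcommand{\Re}{\operatorname{Re}}

\title[The formulas of Zagier and Zhao for multiple Eisenstein series]
{The formulas of Zagier and Zhao for multiple Eisenstein series of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann lifted Zagier's evaluation of $\zeta(2,\ldots,2,3,2,\ldots,2)$ to multiple Eisenstein series. We extend his result to all indices. We first lift Zhao's generalized two-one formula for every admissible index, replacing the signs $(-1)^n$ by the weights $(-1)^{m+n}q^{m^2/2}$ and their inverses. We then deduce an explicit expression for any multiple Eisenstein series of weight $k$ and depth $r$ in terms of quasimodular forms and lattice sums of total depth at most $k-2r$. Bachmann's formula is the case $k-2r=1$. The proofs use only complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

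This paper extends the $2$-$3$-$2$ formula for multiple Eisenstein series \cite{Ba} to arbitrary indices. Fix $\tau$ in the upper half-plane and put $q^s=e^{2\pi is\tau}$. Order the lattice $\Lambda=\ZZ\tau+\ZZ$ by declaring $m\tau+n\succ0$ if $m>0$, or if $m=0$ and $n>0$. We always write $\lambda=m\tau+n$ and $\lambda_j=m_j\tau+n_j$. For $\kk=(k_1,\ldots,k_r)$ with all $k_j\geq2$, Gangl, Kaneko and Zagier \cite{GKZ} defined
\begin{equation}\label{eq:def}
 G(\kk)=\lim_{M\to\infty}\lim_{N\to\infty}
 \summ{\lambda_1\succ\cdots\succ\lambda_r\succ0\\ m_j\leq M,\ |n_j|\leq N}
 \frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\end{equation}
Unless stated otherwise, all lattice sums are taken by this Eisenstein summation. Summing over $\lambda_1\succeq\cdots\succeq\lambda_r\succ0$ gives the star series $G^\star(\kk)$. The constant Fourier coefficients are the multiple zeta value $\zeta(\kk)$ and the multiple zeta star value $\zeta^\star(\kk)$.

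Let $\{2\}^a$ stand for $a$ entries equal to two, and let $\GD=2\pi i\,d/d\tau$. Bachmann \cite{Ba} showed that Zagier's formula \cite{Z} is the constant term of the identity
\begin{equation}\label{eq:232}
 G(\{2\}^a,3,\{2\}^b)=\summ{j\geq1,\ s\geq0\\ j+s\leq a+b+1}
 c_{a,b}^{j,s}\,G(\{2\}^{a+b+1-j-s})\GD^sG(2j+1)\,,
\end{equation}
where $c_{a,b}^{j,s}=0$ for $a<0$, and for $a\geq0$
\begin{equation}\label{eq:c}
 c_{a,b}^{j,0}=2(-1)^j\left(\binom{2j}{2b+2}-(1-4^{-j})\binom{2j}{2a+1}\right),\qquad
 c_{a,b}^{j,s+1}=\frac{c_{a,b}^{j,s}-c_{a-1,b}^{j,s}}{2(s+1)(2j+s+1)}\,.
\end{equation}
His proof rests on Brown's motivic lift of Zagier's formula \cite{Br}, on the $\mathfrak{sl}_2$-action of \cite{BK} and on a theorem of Yu \cite{Y}.

For multiple zeta values, Zagier's formula belongs to a family which covers all indices. Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and Tauraso \cite{HHT} derived it by writing $\zeta^\star(\{2\}^a,3,\{2\}^b)$ as an alternating double sum. Zhao \cite{Zh} found such an expression for every multiple zeta star value, and so proved the two-one formula conjectured by Ohno and Zudilin \cite{OZ}. Charlton \cite{C} restated Zhao's formula in terms of blocks, and Hirose and Sato \cite{HS} explained both formulas by iterated beta integrals. Apart from \cite{Ba}, the work closest to ours is the $q$-analogue of Zhao's formula in \cite{HHZ}, which concerns sums over positive integers rather than lattice sums.

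We lift Zhao's formula for all \emph{admissible} indices, that is, for $k_1\geq2$ and $k_2,\ldots,k_r\geq1$. Entries equal to one require a regularization. Replace the condition $|n_j|\leq N$ in \eqref{eq:def} by $-N\leq n_j\leq e^tN$. By Lemma~\ref{lem:sums}, the inner limit is a polynomial in $t$. We define $G(\kk)$ and $G^\star(\kk)$ by putting $t=-\pi i$ in this polynomial and then letting $M\to\infty$. If all $k_j\geq2$, the polynomial is constant and nothing changes.

The role of $\sin(\pi x)/\pi$ and of the sign $(-1)^n$ is played by
\[
 \theta(x)=x\prod_{\lambda\succ0}\left(1-\frac{x^2}{\lambda^2}\right)=\sum_{u\geq0}(-1)^uG(\{2\}^u)x^{2u+1},
 \qquad
 \eps(\lambda)=\frac1{\theta'(\lambda)}=(-1)^{m+n}q^{m^2/2}\,.
\]
Here $\theta$ is the odd Jacobi theta function, normalized by $\theta'(0)=1$. For an admissible index $(l_1,\ldots,l_d)$, let $e_j=0$ if $l_j$ is odd, and let $e_j$ take the values $1,-1,1,\ldots$ on the even entries from left to right. Put
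\[
 G^\sharp(l_1,\ldots,l_d)=\sum_{\lambda_1\succeq\cdots\succeq\lambda_d\succ0}
 2^{\#\{\lambda_1,\ldots,\lambda_d\}}\,
 \frac{\eps(\lambda_1)^{e_1}\cdots\eps(\lambda_d)^{e_d}}{\lambda_1^{l_1}\cdots\lambda_d^{l_d}}\,,
\]
with ordinary Eisenstein summation. Cutting a word in $0$ and $1$ between any two equal neighbours divides it into \emph{blocks}. Let $\bl(\kk)$ be the sequence of block lengths of $10^{k_1-1}\cdots10^{k_r-1}$.

\begin{mainthm}\label{thm:A}
For every admissible index $\kk=(k_1,\ldots,k_r)$, we have
\[
 G^\star(\kk)=\begin{cases}\phantom{-}G^\sharp(\bl(\kk)),&k_r=1,\\ -G^\sharp(\bl(\kk)),&k_r\geq2.\end{cases}
\]
\end{mainthm}

For an index with any number $\ell\geq1$ of threes, this reads
\[
 G^\star(\{2\}^{a_0},3,\{2\}^{a_1},\ldots,3,\{2\}^{a_\ell})
 =-G^\sharp(2a_0+2,2a_1+3,\ldots,2a_{\ell-1}+3,2a_\ell+1)\,.
\]
For $a_1\geq1$, it also gives
\[
 G^\star(\{2\}^{a_1},1,\ldots,\{2\}^{a_d},1)=G^\sharp(2a_1+1,\ldots,2a_d+1)\,.
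\]
No weight $\eps$ occurs here, so the two-one formula lifts unchanged. For example, we have $G^\star(2,1)=2G(3)$ and $G^\star(2,1,2,1)=4G(3,3)+2G(6)$. The first of these identities forces the choice $t=-\pi i$, since the derivative of its left side with respect to $t$ is $\sum_{\lambda\succ0}m\lambda^{-2}\neq0$.

If all $k_j\geq2$, then $\bl(\kk)$ has $\ell+1$ entries, where $\ell=k_1+\cdots+k_r-2r$ is the \emph{block degree}. The indices in \eqref{eq:232} are exactly those of block degree one, and the right side of \eqref{eq:232} has depth one over the quasimodular forms. Our second result gives the same reduction in every block degree. By a \emph{basic sum} of depth $d$ we mean
\[
 \sum_{\lambda_1\succ\cdots\succ\lambda_d\succ0}\frac{\chi(\lambda_1)}{\lambda_1^{l_1}\cdots\lambda_d^{l_d}}\,,
\]
where $(l_1,\ldots,l_d)$ is admissible, and either $\chi=1$ or $\chi(\lambda)=(2\pi im)^s\eps(\lambda)$ with $s\geq0$.

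\begin{mainthm}\label{thm:B}
Let $\kk$ have entries at least two and block degree $\ell$. Then $G^\star(\kk)$ and $G(\kk)$ are $\QQ[G(2),G(4),G(6)]$-linear combinations of products of basic sums whose depths add up to at most $\ell$. These combinations are given explicitly by \eqref{eq:reduction} and \eqref{eq:inverse}. For $\ell=1$, they yield \eqref{eq:232}.
\end{mainthm}

The index $\kk=(3)$ already shows the method. To a function $f$ on the positive lattice points we attach
\[
 Tf(\lambda)=\sum_{0\prec\nu\preceq\lambda}f(\nu)\frac{\lambda^2}{\nu^2}\prod_{0\prec\mu\prec\nu}\left(1-\frac{\lambda^2}{\mu^2}\right).
\]
Interpolation at the zeros of $\theta$ gives $\sum_{\nu\succ0}f(\nu)\nu^{-2}=-2\sum_{\lambda\succ0}\eps(\lambda)Tf(\lambda)\lambda^{-2}$. For $f(\nu)=1/\nu$, the identity $G(3)=-G^\sharp(2,1)$ therefore follows from
\[
 Tf(\lambda)=\frac1\lambda+2\sum_{0\prec\mu\prec\lambda}\frac1\mu\,.
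\]
Both sides satisfy the same recursion under $\lambda\mapsto\lambda+1$. Over the positive integers this would finish the proof, but on the lattice it leaves an unknown constant on each horizontal row. We determine these constants in Section~\ref{sec:transform} by comparing the right end of a row with the left end of the next one. Main Theorem~\ref{thm:B} is then obtained from a contour integral.

\section{Sums along the rows}\label{sec:rows}

This section deals with convergence. The \emph{rows} are $P_0=\ZZ_{>0}$ and $P_m=m\tau+\ZZ$ for $m\geq1$, and $P$ is their union. We split every sum according to the rows, as is done for the Fourier expansion in \cite{GKZ,BT}. All matrices are upper triangular. For nilpotent $A$, the matrix $z^A=\exp(A\log z)$ is a polynomial in the principal logarithm of $z$.

\begin{lem}\label{lem:row}
Let $A$ be nilpotent and $\delta>0$. For $n\in\ZZ$, let $R_n(z)$ be unipotent and holomorphic on $|z+n|>\delta$, with
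\[
 R_{n+2}(z)=R_n(z+2),\qquad R_n(z)=1+\frac A{z+n}+O(|z+n|^{-2})
\]
on this set. There are unipotent matrices $V_n(z)$, $\Psi(z)$ and $Y(z)$ such that, for $N\asymp N'\to\infty$,
\begin{align*}
 R_{n-1}(z)\cdots R_{-N}(z)&=\bigl(V_n(z)+O(N^{-1/2})\bigr)N^{-A},\\
 R_{N'}(z)\cdots R_{-N}(z)&=N'^A\bigl(\Psi(z)+O(N^{-1/2})\bigr)N^{-A},\\
 R_{N'}(z)\cdots R_1(z)&=N'^A\bigl(Y(z)+O(N^{-1/2})\bigr),
\end{align*}
locally uniformly where the factors are defined. The matrix $V_n(z)$ is $O(\log^C(2+|z+n|))$ for some $C$. We have $V_{-N}(z)=N^A+o(1)$ and $V_N(z)=N^A\Psi(z)+o(1)$, and
\begin{equation}\label{eq:Psi}
 \Psi(z)=e^{\mp\pi iA}+O(e^{-\pi|\Im z|})\qquad(\pm\Im z\geq0)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\pm\Im z\geq0$. Put $w=z\pm i$ and $U_n=(w+n+1)^{-A}R_n(z)(w+n)^A$. Conjugation by $(w+n)^A$ costs only a power of a logarithm, so $U_n=1+O(|w+n|^{-3/2})$. Hence infinite products of the $U_n$ converge, are uniformly bounded, and tend to $1$ as $|\Im z|\to\infty$. We have
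\[
 R_{n'-1}(z)\cdots R_n(z)=(w+n')^AU_{n'-1}\cdots U_n(w+n)^{-A}
\]
and $\log(w-N)=\log N\pm\pi i+O(1/N)$. This gives all claims except \eqref{eq:Psi}, with
\[
 V_n(z)=(w+n)^A(U_{n-1}U_{n-2}\cdots)e^{\mp\pi iA},\qquad
 \Psi(z)=(\cdots U_1U_0U_{-1}\cdots)e^{\mp\pi iA}.
\]
Finally, $\Psi$ is bounded and holomorphic, has period two, and tends to $e^{\mp\pi iA}$. This implies \eqref{eq:Psi}.
\end{proof}

For $t\in\CC$, call $f\colon P\to\CC$ \emph{$t$-regular} if there are polynomials $f_m^+$ and $f_{m+1}^-$ for $m\geq0$ with
\[
 f(m\tau\pm N)=f_m^\pm(\log N)+o(1)\quad(N\to\infty),\qquad f_{m+1}^-(L)=f_m^+(L+t)\,.
\]
Let $l_1,\ldots,l_d\geq1$ and $s_1,\ldots,s_{d+1}\in\{0,1\}$, with $s_j=s_{j+1}$ whenever $l_j=1$. Put
\begin{equation}\label{eq:aj}
 a_j(\lambda)=\eps(\lambda)^{s_j-s_{j+1}}\lambda^{-l_j}.
\end{equation}

\begin{lem}\label{lem:sums}
For $t\in\RR$ and $\nu\in P$, the limit
\[
 X(\nu)=\lim_{N\to\infty}\summ{\nu\succ\lambda_1\succ\cdots\succ\lambda_d\succ0\\ -N\leq n_j\leq e^tN}a_1(\lambda_1)\cdots a_d(\lambda_d)
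\]
exists and is a polynomial in $t$. For each $t\in\CC$, the resulting function $X$ is $t$-regular.

If $l_1\geq2$ and $s_1=1$, then $X_M^+$ is constant. For real $t$, the above sum with $m_1\leq M$ in place of $\nu\succ\lambda_1$ equals $X_M^++O(N^{-1/2})$. For each $t\in\CC$, we have
\begin{equation}\label{eq:decay}
 X_m^+-X_{m-1}^+=O(m^d|q|^{m/2})\,.
\end{equation}
\end{lem}

\begin{proof}
Let $R_n(z)$ be the matrix of size $d+1$ with diagonal entries $1$, superdiagonal entries $(-1)^{n(s_j-s_{j+1})}(z+n)^{-l_j}$, and zeros elsewhere. Put $\Delta_m=\diag(\eps(m\tau)^{1-s_j})_j$. The truncated sum is the top right entry of the product of the matrices $\Delta_m^{-1}R_n(m\tau)\Delta_m$ over the lattice points in the range, with larger points on the left. Lemma~\ref{lem:row} applies, where $A$ has the superdiagonal entry $1$ at the positions with $l_j=1$. By our assumption on the $s_j$, the matrix $A$ commutes with $\Delta_m$. Put
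\[
 Y_0=Y(0),\qquad Y_m=\Psi(m\tau)\Delta_m\Delta_{m-1}^{-1}e^{tA}Y_{m-1}\,.
\]
With $N'=\lfloor e^tN\rfloor$, the product over the rows $P_0,\ldots,P_m$ is $N'^A\Delta_m^{-1}(Y_m+O(N^{-1/2}))$. For $m\geq1$, it follows that $X(m\tau+n)$ is the top right entry of $\Delta_m^{-1}V_n(m\tau)\Delta_m\Delta_{m-1}^{-1}e^{tA}Y_{m-1}$. This is a polynomial in $t$. It also shows that $X_m^+(L)$ and $X_{m+1}^-(L-t)$ both equal the top right entry of $e^{LA}\Delta_m^{-1}Y_m$.

If $l_1\geq2$ and $s_1=1$, then $e^{LA}$ and $\Delta_m$ have first row $(1,0,\ldots,0)$, so $X_m^+$ is the top right entry of $Y_m$. The factors in the recursion for $Y_m$ are bounded triangular matrices with diagonal entries of absolute value at most one. Hence $Y_m=O(m^d)$, and \eqref{eq:Psi} gives \eqref{eq:decay}.
\end{proof}

Merging two neighbouring variables preserves the form \eqref{eq:aj}, so the lemma also applies to sums with weak inequalities. In particular, $G^\star(\kk)$, $G^\sharp(l_1,\ldots,l_d)$ and the basic sums are well defined.

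\section{The interpolation transform}\label{sec:transform}

For a word $w=0^j10^{k_1-1}\cdots10^{k_r-1}$ with $j,r\geq0$ and $k_1,\ldots,k_r\geq1$, put
\[
 f_w(\nu)=\frac1{\nu^j}\sum_{\nu\succeq\lambda_1\succeq\cdots\succeq\lambda_r\succ0}\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\qquad(\nu\in P),
\]
where the sum is taken as in Lemma~\ref{lem:sums} with $t=-\pi i$. These functions are $(-\pi i)$-regular, and $f_w(1)=1$. With the convention $f_{1w}(0)=0$, we have
\begin{equation}\label{eq:fw}
 f_\varnothing=1,\qquad f_{0w}(\nu)=\frac{f_w(\nu)}\nu=f_{1w}(\nu)-f_{1w}(\nu-1)\,.
\end{equation}
For $\nu\in P$ and $m\geq0$, put $p(x,\nu)=\prod_{0\prec\mu\prec\nu}(1-x^2/\mu^2)$ and
\begin{equation}\label{eq:thetam}
 \theta_m(x)=x\prod_{\mu\in P_0\cup\cdots\cup P_m}\left(1-\frac{x^2}{\mu^2}\right)
 =\frac{\sin\pi x}\pi\prod_{j=1}^m\frac{(1-q^je^{2\pi ix})(1-q^je^{-2\pi ix})}{(1-q^j)^2}\,.
\end{equation}
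We set $\theta_{-1}(x)=x$. At the left and right ends of $P_m$, the function $xp(x,\nu)$ tends to $\theta_{m-1}(x)$ and $\theta_m(x)$, respectively. For $f=f_w$, define
\[
 T_mf(x)=\sum_{\nu\in P_m}f(\nu)\frac{x^2}{\nu^2}p(x,\nu)=\sum_{\nu\in P_m}f(\nu)\bigl(p(x,\nu)-p(x,\nu+1)\bigr).
\]
The rows $P_0,\ldots,P_m$ contain $(2m+1)\rho+O(1)$ points of absolute value at most $\rho$. Bounding $p$ by the product of the $1+|x/\mu|^2$ over these rows, we see that $T_mf$ is an even entire function of exponential type at most $(2m+1)\pi$. It vanishes on $\pm P_j$ for $j<m$, so $Tf(\lambda)=\sum_mT_mf(\lambda)$ is a finite sum for $\lambda\in P$. On $P_0$, the map $T$ is the usual inversion of Bailey pairs at $q=1$, and it inverts the binomial transform used in \cite{HHT,Zh}.

\begin{lem}\label{lem:functional}
Let $w$ be a word and $m\geq0$. Let $c_m^\pm$ be the limits of $f_{10w}$ at the ends of $P_m$, with $c_0^-=0$. Then $T_mf_\varnothing(x)=(\theta_{m-1}(x)-\theta_m(x))/x$, and
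\begin{align}
 T_mf_{0w}(x+1)-T_mf_{0w}(x)&=\frac{T_mf_w(x+1)}{x+1}+\frac{T_mf_w(x)}x\,,\label{eq:F0}\\
 (x+1)T_mf_{1w}(x+1)+xT_mf_{1w}(x)&=T_mf_w(x+1)-T_mf_w(x)\,,\label{eq:F1}\\
 T_mf_{10w}(x)&=\frac{T_mf_w(x)}{x^2}+\frac{c_m^-\theta_{m-1}(x)-c_m^+\theta_m(x)}x\,.\label{eq:F10}
\end{align}
\end{lem}

\begin{proof}
For $\nu\in P_0$, the function $xp(x,\nu)$ is a constant multiple of $\prod_{|j|<\nu}(x+j)$. For $\nu\in P_m$ with $m\geq1$, it equals
\[
 \theta_{m-1}(x)\frac{\Gamma(1-\nu)^2}{\Gamma(1-\nu+x)\Gamma(1-\nu-x)}\,.
\]
In both cases $(x+1-\nu)(x+1)p(x+1,\nu)=(x+\nu)xp(x,\nu)$, that is,
\begin{equation}\label{eq:kernel}
 (x+1)p(x+1,\nu)+xp(x,\nu)=\frac{(x+1)^2p(x+1,\nu)-x^2p(x,\nu)}\nu\,.
\end{equation}
Multiplying by $f_w(\nu)/\nu^2$ and summing gives \eqref{eq:F0}. Write $g(\nu)$ for either side of \eqref{eq:kernel}. The left side of \eqref{eq:F1} is $\sum_\nu f_{1w}(\nu)(g(\nu)-g(\nu+1))$. Since $g(\nu)=O(1/|\nu|)$, summation by parts has no boundary terms and gives $\sum_\nu f_w(\nu)g(\nu)/\nu$. This is the right side of \eqref{eq:F1}. The other two formulas follow from \eqref{eq:fw} by summation by parts in the definition of $T_m$.
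\end{proof}

We now study these functions for large $x$. Let $\cP^\pm$ be the space of continuous functions $\phi$ on $[1,\infty)$ such that
\[
 \phi(x)=\Pi(x,\log x)+O(x^{-1/2}),
\]
where $\Pi(x,L)$ is a polynomial in $L$ with continuous coefficients and $\Pi(x+1,L)=\pm\Pi(x,L)$. We call $\Pi$ the \emph{main term} of $\phi$.

\begin{lem}\label{lem:classes}
For all $w$ and $m$, we have $T_mf_w\in\cP^+$ and $xT_mf_{1w}\in\cP^-$.
\end{lem}

\begin{proof}
We first show that a continuous function $\phi$ lies in $\cP^\pm$ if $x(\phi(x+1)\mp\phi(x))$ does. Let $\Pi_1$ be an antiderivative in $L$ of the main term of the latter function. Then $\psi(x)=\phi(x)\mp\Pi_1(x,\log x)$ satisfies $\psi(x+1)\mp\psi(x)=O(x^{-3/2})$. So $(\pm1)^n\psi(x+n)$ converges uniformly to a periodic or antiperiodic function, which differs from $\psi(x)$ by $O(x^{-1/2})$.

Now we use induction on the length of the word. The assertion for $T_mf_\varnothing$ follows from its formula. For $T_mf_{0w}$, apply the observation above to \eqref{eq:F0}. For $xT_mf_{10w}$, use \eqref{eq:F10}. If $w$ is empty or begins with $1$, then $x(T_mf_w(x+1)-T_mf_w(x))\in\cP^-$, and the observation applied to \eqref{eq:F1} gives $xT_mf_{1w}\in\cP^-$. Finally, $xT_mf_{1w}\in\cP^-$ implies that $T_mf_{1w}$ lies in $\cP^+$, with main term zero.
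\end{proof}

\begin{lem}\label{lem:PL}
Let $\phi$ be an even or odd entire function of exponential type at most $\sigma$. Suppose that $\phi\in\cP^\pm$, with main term $\Pi$. Then the coefficients of $\Pi$ are linear combinations of the functions $e^{\pi ijx}$ with $j\in\ZZ$, $\pi|j|\leq\sigma$ and $(-1)^j=\pm1$. Moreover,
\[
 \phi(x)=\Pi(x,\log x)+O\bigl(|x|^{-1/6}e^{\sigma|\Im x|}\bigr)\qquad(\Re x\geq0,\ |x|\geq1)\,.
\]
\end{lem}

\begin{proof}
On $\RR$, the function $\phi$ grows at most like a power of $\log|x|$. By the theorems of Phragm\'en--Lindel\"of and Paley--Wiener--Schwartz, $\phi(x)e^{-\sigma|\Im x|}$ has polynomial growth on $\CC$, and the Fourier transform of $\phi$ is supported in $[-\sigma,\sigma]$. Let $\pi|j|>\sigma$. Choose a Schwartz function $\omega$ whose Fourier transform is supported close to $\pi j$ and equals one at $\pi j$. For $x\to+\infty$, we get
\[
 0=\int_\RR\phi(x-u)\omega(u)\,du=\int_\RR\Pi(x-u,\log x)\omega(u)\,du+o(1)=e^{\pi ijx}\Pi_j(\log x)+o(1),
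\]
where $\Pi_j(L)$ is the Fourier coefficient of $\Pi$ at $e^{\pi ijx}$. Hence $\Pi_j=0$, which proves the first claim.

On the set $\Im x\geq0$, $|x|\geq1$, consider
\[
 \bigl(\phi(x)-\Pi(x,\log x)\bigr)e^{i\sigma x}\exp\Bigl(\frac12\log x+\frac i{3\pi}\log^2x\Bigr).
\]
The last factor has absolute value $|x|^{1/2-2\arg(x)/(3\pi)}$. So this function has polynomial growth and is bounded on the boundary. By Phragm\'en--Lindel\"of it is bounded, which gives the estimate for $0\leq\arg x\leq\pi/2$. The lower half-plane is treated in the same way.
\end{proof}

The main terms are therefore trigonometric polynomials of known degree, and a few values suffice to control them. For a polynomial $g$, put $\widetilde g(L)=\int_0^\infty g(L-\log u)e^{-u}\,du$. This is again a polynomial.

\begin{lem}\label{lem:values}
Let $f=f_w$, and let $y\to\infty$ through the integers. Then
\begin{align}
 xT_mf(x)/\theta_m(x)&=-\widetilde f_m^+(2\log y)+o(1)&&(x=iy,\ m\geq0),\label{eq:value-a}\\
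 xT_mf(x)/\theta_{m-1}(x)&=\widetilde f_m^-(2\log y)+o(1)&&(x=y-m\tau,\ m\geq1).\label{eq:value-b}
\end{align}
\end{lem}

\begin{proof}
The left sides are $\sum_{\nu\in P_m}f(\nu)x^2\nu^{-2}K(\nu)$, where respectively
\[
 K(\nu)=\prod_{j\geq0}\left(1+\frac{y^2}{(\nu+j)^2}\right)^{-1}
 \qquad\text{and}\qquad
 K(\nu)=\prod_{j\geq1}\left(1-\frac{x^2}{(\nu-j)^2}\right).
\]
Write $\nu=m\tau+n$ in the first case and $\nu=m\tau-n$ in the second. For $n\geq y^{3/2}$, taking logarithms gives $K(\nu)=e^{-y^2/n}(1+O(y^{-1/2}))$. These $n$ therefore contribute
\[
 \mp\sum_{n\geq y^{3/2}}f_m^\pm(\log n)\frac{y^2}{n^2}e^{-y^2/n}+o(1)=\mp\widetilde f_m^\pm(2\log y)+o(1),
\]
as we see by comparing with the integral and substituting $u=y^2/n$.

For $n<y^{3/2}$ and large $y$, we claim that $K(\nu)=O(e^{-\sqrt y})$, so that these $n$ contribute $o(1)$. It suffices to show that the additional factors of $K(\nu)$ have absolute value at most one. In the first case, $|\mu^2+y^2|\geq|\mu|^2$ for all $\mu\in P_m$ once $y^2\geq2(\Im m\tau)^2$. In the second case, $K(\nu)=0$ for $n<y$. For $n\geq y$, each factor is $1-\xi$ with $|\xi|\leq1$ and $|\arg\xi|\leq\pi/3$.
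\end{proof}

Call $H\colon P\to\CC$ \emph{matched} if $H(m\tau+N)-H((m+1)\tau-N)\to0$ as $N\to\infty$, for every $m\geq0$. The next result is the main step of the paper.

\begin{prop}\label{prop:matched}
For every word $w$, the functions $Tf_w(\lambda)$ and $\eps(\lambda)\lambda\,Tf_{1w}(\lambda)$ are matched.
\end{prop}

\begin{proof}
Put $Q_j(x)=\prod_{k=1-j}^j\sin\pi(x+k\tau)$, with $Q_0=1$. A linear combination of the $e^{2\pi ikx}$ with $|k|\leq j$ which vanishes at the $2j$ points $-j\tau,\ldots,(j-1)\tau$ is a multiple of $Q_j$. Since $Q_j(x+1)=Q_j(x)=Q_j(-x-\tau)$, the function $Q_j$ takes the same value at the two points
\begin{equation}\label{eq:points}
 x=\lambda=m\tau+N\qquad\text{and}\qquad x=-\lambda'=N-(m+1)\tau\,.
\end{equation}
Their logarithms are both $\log N+O(1/N)$. In what follows we use Lemmas~\ref{lem:classes} and~\ref{lem:PL}, together with the fact that a polynomial in $\log y$ which tends to zero is zero.

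The function $T_jf_w(k\tau+y)$ tends to zero for $-j\leq k<j$ as the integer $y$ tends to infinity. Indeed, it vanishes for $|k|<j$, and the case $k=-j$ follows from \eqref{eq:value-b}. So the main term of $T_jf_w$ is $Q_j(x)$ times a polynomial in $L$. Since $T_jf_w$ is even, summing over $j\leq m+1$ and evaluating at \eqref{eq:points} shows that $Tf_w$ is matched.

Now let $f=f_{1w}$, let $\Pi_j$ be the main term of $xT_jf$, and put $f_0^-=0$. Consider
\[
 \Pi_j(x,L)-\theta_{j-1}(x)\widetilde f_j^-(2L)+\theta_j(x)\widetilde f_j^+(2L-\pi i)\,.
\]
This is a combination of the $e^{\pi ikx}$ with $k$ odd and $|k|\leq2j+1$. It vanishes at $x=k\tau$ for $|k|<j$, and by \eqref{eq:value-b} also at $x=-j\tau$ if $j\geq1$. Since $2\log(iy)-\pi i=2\log y$, its coefficient at $e^{-(2j+1)\pi ix}$ vanishes by \eqref{eq:value-a}. It therefore equals $e^{\pi ix}Q_j(x)v_j(L)$ for a polynomial $v_j$. The $(-\pi i)$-regularity of $f$ gives $\widetilde f_{j+1}^-(2L)=\widetilde f_j^+(2L-\pi i)$, so that
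\[
 \sum_{j\leq m+1}\Pi_j(x,L)=e^{\pi ix}\sum_{j\leq m+1}Q_j(x)v_j(L)-\theta_{m+1}(x)\widetilde f_{m+1}^+(2L-\pi i)\,.
\]
The last term vanishes at both points \eqref{eq:points}. Hence
\[
 q^{-m/2}\lambda\,Tf(\lambda)=-q^{(m+1)/2}\lambda'\,Tf(\lambda')+o(1)\,.
\]
Multiplying by $(-1)^{m+N}q^{m(m+1)/2}$ gives $\eps(\lambda)\lambda\,Tf(\lambda)=\eps(\lambda')\lambda'\,Tf(\lambda')+o(1)$.
\end{proof}

\section{Proof of Main Theorem A}\label{sec:A}

For functions $h$ and $H$ on $P$, write $H=\Sm h$ if $H$ is matched and
\[
 H(1)=h(1),\qquad H(\lambda+1)-H(\lambda)=h(\lambda+1)+h(\lambda)\quad(\lambda\in P)\,.
\]
There is at most one such $H$, since the difference of two solutions is matched, constant on each row, and zero on $P_0$. For instance, $\Sm\eps=-1$.

We add the formulas of Lemma~\ref{lem:functional} over the rows and put $x=\lambda\in P$. The boundary terms in \eqref{eq:F10} disappear, because $c_{m+1}^-=c_m^+$ and $\theta_m(\lambda)=0$ for large $m$. We also have $Tf_w(1)=f_w(1)=1$ and $\eps(\lambda+1)=-\eps(\lambda)$. Together with Proposition~\ref{prop:matched}, this gives
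\begin{equation}\label{eq:rules}
 Tf_\varnothing=1,\qquad Tf_{10w}=\frac{Tf_w}{\lambda^2},\qquad
 Tf_{0w}=\Sm\Bigl(\frac{Tf_w}\lambda\Bigr),\qquad
 \eps\lambda\,Tf_{1w}=\Sm(\eps\,Tf_w)\,.
\end{equation}

Let $w$ be a nonempty word with block lengths $l_1,\ldots,l_d$. Let $s_j$ be the first letter of its $j$-th block, and let $s_{d+1}$ be its last letter. The $j$-th block ends in $s_{j+1}$, so $s_j=s_{j+1}$ exactly when $l_j$ is odd. With $a_j$ as in \eqref{eq:aj} and with $t=0$, put
\begin{align*}
 h_w(\lambda)&=\frac12\sum_{\lambda=\lambda_1\succeq\cdots\succeq\lambda_d\succ0}2^{\#\{\lambda_1,\ldots,\lambda_d\}}a_1(\lambda_1)\cdots a_d(\lambda_d)\,,\\
 H_w(\lambda)&=h_w(\lambda)+\sum_{\lambda\succ\lambda_1\succeq\cdots\succeq\lambda_d\succ0}2^{\#\{\lambda_1,\ldots,\lambda_d\}}a_1(\lambda_1)\cdots a_d(\lambda_d)\,.
\end{align*}
By Lemma~\ref{lem:sums}, the function $H_w$ is $0$-regular and hence matched. Thus $H_w=\Sm h_w$. A new first letter either forms a block of length one or lengthens the first block. For every word $v$, we therefore have
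\begin{equation}\label{eq:h}
 \lambda h_{00v}=H_{0v},\qquad\lambda h_{11v}=H_{1v},\qquad
 \lambda h_{10v}=\eps h_{0v},\qquad\lambda h_{01v}=\eps^{-1}h_{1v}\,.
\end{equation}

\begin{lem}\label{lem:transform}
For every word $w$, we have $Tf_w=\eta\lambda h_{0w}$, where $\eta=-1$ if $w$ ends in $1$, and $\eta=1$ otherwise.
\end{lem}

\begin{proof}
The empty word gives $Tf_\varnothing=1=\lambda h_0$. For $w=1$, we have $\eps\lambda Tf_1=\Sm\eps=-1$ and $h_{01}=\eps^{-1}\lambda^{-2}$. Every other word has the form $0v$, $10v$ or $11v$. By \eqref{eq:rules}, \eqref{eq:h} and induction on the length,
\begin{align*}
 Tf_{0v}&=\eta\Sm h_{0v}=\eta\lambda h_{00v}\,,\\
 Tf_{10v}&=\eta\lambda^{-1}h_{0v}=\eta\lambda h_{010v}\,,\\
 Tf_{11v}&=\eta(\eps\lambda)^{-1}\Sm h_{1v}=\eta\eps^{-1}h_{11v}=\eta\lambda h_{011v}\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
Since $k_1\geq2$, we can write $w=10^{k_1-1}\cdots10^{k_r-1}=10v$. Fix $M\geq0$ and consider the even entire function
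\[
 E(x)=\frac1{x^2}\sum_{m=0}^MT_mf_v(x)\,.
\]
Its value $E(0)=\sum_{m\leq M}\sum_{\nu\in P_m}f_v(\nu)\nu^{-2}$ is the part $G_M^\star(\kk)$ of $G^\star(\kk)$ with $m_1\leq M$. On $P_0\cup\cdots\cup P_M$, Lemma~\ref{lem:transform} and \eqref{eq:h} give $\eps E=\eta h_w$.

By Lemmas~\ref{lem:classes} and~\ref{lem:PL}, we have $E(x)=O(|x|^{-3/2}e^{(2M+1)\pi|\Im x|})$. Hence $E(x)/\theta_M(x)=O(|x|^{-3/2})$ on large circles which keep a fixed distance from the zeros of $\theta_M$, and the residues of $E/\theta_M$ add up to zero. Put $(q)_j=(1-q)\cdots(1-q^j)$. Differentiating \eqref{eq:thetam} gives
\[
 \frac1{\theta_M'(\pm\lambda)}=\eps(\lambda)\frac{(q)_M^2}{(q)_{M-m}(q)_{M+m}}\qquad(\lambda\in P_m,\ m\leq M)\,.
\]
We obtain
\begin{equation}\label{eq:finite}
 G_M^\star(\kk)=-\eta\sum_{m=0}^M\frac{(q)_M^2}{(q)_{M-m}(q)_{M+m}}\sum_{\lambda\in P_m}2h_w(\lambda)\,.
\end{equation}
As $w$ begins with $1$, we have $s_j-s_{j+1}=e_j$. So the inner sum is the part of $G^\sharp(\bl(\kk))$ with $m_1=m$, and it is $O(m^d|q|^{m/2})$ by \eqref{eq:decay}. The quotient in front of it is uniformly bounded and tends to one as $M\to\infty$. Dominated convergence gives $G^\star(\kk)=-\eta\,G^\sharp(\bl(\kk))$.
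\end{proof}

The case $M=0$ of \eqref{eq:finite} is Zhao's formula.

\section{Proof of Main Theorem B}\label{sec:B}

In this section all indices $\kk$ have entries at least two. Those of block degree $\ell$ correspond bijectively, by $\bl(\kk)=(l_0,\ldots,l_\ell)$, to the tuples of positive integers with $l_0$ even and $l_1,\ldots,l_\ell$ odd. Put
\[
 F(x_0,\ldots,x_\ell)=\boldsymbol1_{\ell=0}+\sum_{\kk}G^\star(\kk)\,x_0^{l_0}x_1^{l_1-1}\cdots x_\ell^{l_\ell-1}.
\]
In particular, $F(x)=x/\theta(x)$. Let $\beta(\lambda)$ be the triangular matrix with entries $x_j^2\lambda^{-(k-j+2)}$ for $0\leq j\leq k\leq\ell$. The matrix with entries $F(x_j,\ldots,x_k)$ is the product of the $(1-\beta(\lambda))^{-1}$ over $\lambda\in P$, with larger $\lambda$ on the left. Its inverse is the product of the $1-\beta(\lambda)$ in the opposite order. For $\ell\geq1$, the top right entry of the inverse gives
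\begin{multline}\label{eq:inverse}
 \sum_{\kk}(-1)^rG(k_r,\ldots,k_1)\,x_0^{l_0}x_1^{l_1-1}\cdots x_\ell^{l_\ell-1}\\
 =\summ{s\geq1\\0=j_0<\cdots<j_s=\ell}(-1)^s\prod_{u=0}^s\frac{\theta(x_{j_u})}{x_{j_u}}\prod_{u=1}^sF(x_{j_{u-1}},x_{j_{u-1}+1},\ldots,x_{j_u})\,.
\end{multline}
It is therefore enough to treat $F$. We use a lattice version of the contour method of Flajolet and Salvy \cite{FS}, with $1/\theta$ as the kernel.

Fix $\delta>0$ small in terms of $\tau$. Let $|x_j|<\delta/2$, and suppose that $0,\pm x_0,\ldots,\pm x_\ell$ are distinct. We index matrices by $0,\ldots,\ell$. Let $J$ and $\alpha(z)$ be the matrices whose only nonzero entries are $J_{j-1,j}=1$ and $\alpha_{j-1,j}(z)=z/(z^2-x_j^2)$. Put
\[
 R(z)=(1+\alpha(z))(1-\alpha(z))^{-1}=2(1-\alpha(z))^{-1}-1\,.
\]
Then $R(-z)=R(z)^{-1}$, and Lemma~\ref{lem:row} applies to $R_n(z)=R(z+n)$ with $A=2J$, uniformly in the $x_j$. Define
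\[
 \Phi^\circ(z)=\lim_{M\to\infty}\lim_{N\to\infty}\Bigl(\prod_\lambda R(z-\lambda)\Bigr)\exp\Bigl(2J\sum_\lambda\frac1\lambda\Bigr),
 \qquad\Phi(z)=(1-\alpha(z))^{-1}\Phi^\circ(z)\,.
\]
Here $\lambda\succ0$ runs over the points with $m\leq M$ and $|n|\leq N$, and it increases from left to right in the product. The entry $\Phi_{j,k}$ is a regularized lattice sum of depth $k-j$. For $s\geq0$, we also put
\[
 B_j^{(s)}(z)=\sideset{}{'}\sum_{\lambda_0\succeq\cdots\succeq\lambda_j\succeq0}
 \frac{(-2\pi im_0)^s}{s!}\,\frac{\eps(\lambda_0)e^{2\pi im_0z}}{(z+\lambda_0)^2-x_0^2}
 \prod_{u=1}^j\frac{2(z+\lambda_u)}{(z+\lambda_u)^2-x_u^2}\,,
\]
where the prime indicates a factor $1/2$ for each equality in the chain $\lambda_0\succeq\cdots\succeq\lambda_j\succeq0$. This sum has depth $j+1$.

\begin{thm}\label{thm:reduction}
For every $\ell\geq0$, we have
\begin{equation}\label{eq:reduction}
\begin{aligned}
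 \frac{F(x_0,\ldots,x_\ell)}{x_0^2}={}&\frac{\Phi_{0,\ell}(x_0)+\Phi_{0,\ell}(-x_0)}{2x_0\theta(x_0)}
 +\sum_{1\leq j\leq k\leq\ell}\ \sum_{\xi=\pm x_j}\frac{B_{j-1}^{(\ell-k)}(\xi)\,\Phi_{j,k}(\xi)}{\theta(\xi)}\\
 &+2\summ{0\leq j\leq k\leq\ell\\ j<\ell,\ \ell-k\ \mathrm{even}}B_j^{(\ell-k)}(0)\,\Phi_{j,k}(0)\,.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Let $\gamma$ be Euler's constant. By Lemma~\ref{lem:row}, the inner limit in the definition of $\Phi^\circ$ is
\[
 V_0(z)\Psi(z-\tau)\cdots\Psi(z-M\tau)\exp\Bigl(2J\Bigl(\gamma+\sum_{m=1}^M\pi\cot\pi m\tau\Bigr)\Bigr).
\]
We have $\Psi(z-m\tau)\to e^{2\pi iJ}$ and $\pi\cot\pi m\tau\to-\pi i$, both exponentially fast. So the outer limit exists, and $\Phi$ is meromorphic, with poles at most at $\lambda\pm x_j$ for $\lambda\succeq0$ and $j\geq1$. A product of bounded unipotent matrices grows polynomially in the number of factors. At distance more than $\delta$ from $\Lambda$, we therefore have
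\begin{equation}\label{eq:growth}
 \Phi(z)=O\bigl((1+|\Im z|)^C\log^C(2+|z|)\bigr)
\end{equation}
for some $C$. For $\lambda\succ0$, put
\[
 W_\lambda(z)=(1-\alpha(z+\lambda))^{-1}\prod_{\lambda\succ\mu\succ0}R(z+\mu),
\]
with larger $\mu$ on the left. In the same way, $W_\lambda(z)=O((1+m)^C\log^C(2+|\lambda|))$ for small $z$. For fixed $\lambda_0=\lambda\succ0$, the inner sum in $B_j^{(s)}(z)$ is the entry $(0,j)$ of $W_\lambda(z)(1-\alpha(z))^{-1}$. For $\lambda_0=0$, it is that of $\frac12(1-\alpha(z))^{-1}$. Hence $B_j^{(s)}$ converges, and expanding in the $x_j$ shows that Main Theorem~\ref{thm:A} gives
\begin{equation}\label{eq:FB}
 F(x_0,\ldots,x_\ell)=-2x_0^2B_\ell^{(0)}(0)\,.
\end{equation}

Replacing $z$ by $z+\lambda$ adds the factors $R(z+\mu)$ with $\lambda\succ\mu\succeq0$ on the left of the truncated product, and it removes the last $m$ rows on the right. Each of these rows contributes $e^{2\pi iJ}$ in the limit. Thus
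\begin{equation}\label{eq:shift}
 \Phi(z+\lambda)=W_\lambda(z)R(z)\Phi^\circ(z)e^{-2\pi imJ}\qquad(\lambda\succ0)\,.
\end{equation}
Since $\alpha$ is odd, we have $W_\lambda(-\lambda)(1+\alpha(-\lambda))=W_\lambda(0)^{-1}$. Putting $z=0$ and $z=-\lambda$ in \eqref{eq:shift} therefore gives
\begin{equation}\label{eq:lattice-values}
 \Phi(\pm\lambda)=W_\lambda(0)\Phi(0)e^{\mp2\pi imJ}.
\end{equation}

We integrate $\Phi_{0,\ell}(z)/((z^2-x_0^2)\theta(z))$ around the parallelogram with vertices $\pm(M+\frac12)\tau\pm(N+\frac12)$. The transformation law $\theta(z+\lambda)=\eps(\lambda)^{-1}e^{-2\pi imz}\theta(z)$ shows that $1/\theta(z)=O(e^{-\pi(\Im z)^2/\Im\tau})$ on the contour. By \eqref{eq:growth}, the integral tends to zero as $N\to\infty$ and then $M\to\infty$. So the sum of the residues vanishes.

The residues at $\pm x_0$ give the first term on the right of \eqref{eq:reduction}. Next, let $\xi=\pm x_j$ with $j\geq1$. The residue of $\alpha_{j-1,j}$ at $\xi$ is $1/2$. Hence the residue of $R$ at $\xi$ is the product of column $j-1$ and row $j$ of $(1-\alpha)^{-1}$, both of which are regular at $\xi$. By \eqref{eq:shift}, the residue of $\Phi_{0,\ell}$ at $\xi+\lambda$ for $\lambda\succ0$ is
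\[
 \bigl[W_\lambda(1-\alpha)^{-1}\bigr]_{0,j-1}(\xi)\ \sum_{k=j}^\ell\Phi_{j,k}(\xi)\frac{(-2\pi im)^{\ell-k}}{(\ell-k)!}\,.
\]
For $\lambda=0$, the same formula holds with $1/2$ in place of $W_\lambda$. Using $1/\theta(\xi+\lambda)=\eps(\lambda)e^{2\pi im\xi}/\theta(\xi)$ and summing over $\lambda\succeq0$, we get the second term. Finally, by \eqref{eq:lattice-values}, the residues on $\Lambda$ add up to the third term without the restriction $j<\ell$. The additional summand is $2B_\ell^{(0)}(0)$, so \eqref{eq:FB} completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
Let $\mathcal F_\ell$ be the $\QQ$-vector space of all combinations allowed in the theorem. The series $\theta(x)/x=\exp(-\sum_{j\geq1}G(2j)x^{2j}/j)$ and its inverse have coefficients in $\QQ[G(2),G(4),G(6)]$.

Before taking limits, a Taylor coefficient of $\Phi^\circ_{j,k}$ in $z,x_1,\ldots,x_\ell$ is a rational combination of products of truncated sums of total depth at most $k-j$. By the harmonic product, it is a polynomial in $\sum_\lambda1/\lambda$, whose coefficients are rational combinations of truncated admissible sums of depth at most $k-j$. These sums converge with error $O(N^{-1/2})$, whereas $\sum_\lambda1/\lambda\sim\log N$. As the limit in $N$ exists, only the constant term of the polynomial contributes. So the Taylor coefficients of $\Phi^\circ_{j,k}$ lie in $\mathcal F_{k-j}$. In $B_j^{(s)}$, the variables $\lambda_u=0$ contribute rational functions over $\QQ$. The sum over the remaining variables has Taylor coefficients in $\mathcal F_{j+1}$.

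Every product in \eqref{eq:reduction} has total depth at most $\ell$. Hence $F$, multiplied by a nonzero polynomial over $\QQ$, has coefficients in $\mathcal F_\ell$. Multiplication by such a polynomial is injective on power series with coefficients in any $\QQ$-vector space. Passing to the quotient by $\mathcal F_\ell$, we conclude that $G^\star(\kk)\in\mathcal F_\ell$. For $\ell\geq1$, formula \eqref{eq:inverse} then gives $G(\kk)\in\mathcal F_\ell$. For $\ell=0$, the series $G(\kk)$ is, up to sign, a coefficient of $\theta$.

It remains to evaluate the case $\ell=1$. Write $(x_0,x_1)=(x,y)$, and put
\[
 Z(x)=\sum_{j\geq1}G(2j+1)x^{2j},\qquad C(x,y)=x\bigl(B_0^{(0)}(y)-B_0^{(0)}(-y)\bigr).
\]
The definition of $\Phi$ gives $\Phi_{0,1}(z)+\Phi_{0,1}(-z)=-2Z(z+y)-2Z(z-y)$, and \eqref{eq:FB} gives $2B_0^{(0)}(0)=-1/(x\theta(x))$. So \eqref{eq:reduction} becomes
\[
 F(x,y)=\frac x{\theta(y)}C(x,y)-\frac x{\theta(x)}\bigl(Z(x+y)+Z(x-y)-2Z(y)\bigr),
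\]
and \eqref{eq:inverse} turns this into
\begin{multline}\label{eq:generating}
 \sum_{a,b\geq0}(-1)^{a+b}G(\{2\}^a,3,\{2\}^b)\,y^{2a+1}x^{2b+2}\\
 =\theta(x)C(x,y)-\theta(y)\bigl(Z(x+y)+Z(x-y)-2Z(y)\bigr).
\end{multline}
By partial fractions,
\[
 C(x,y)=\frac12\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\sum_{\lambda\succ0}\frac{\eps(\lambda)e^{2\pi im\sigma'y}}{\lambda+\sigma'y-\sigma x}\,.
\]
Put $u=y+x$ and $v=y-x$. The row $P_0$ contributes $\sum_{j\geq1}(1-4^{-j})\zeta(2j+1)(u^{2j}-v^{2j})$. On the other rows we use $\sum_{n\in\ZZ}(-1)^n/(z+n)=-2\pi i\sum_{d\geq0}e^{\pi i(2d+1)z}$ for $\Im z>0$. With the new variable $n=m+2d+1$, they contribute
\[
 -4\pi i\summ{n>m\geq1\\ n-m\ \mathrm{odd}}(-1)^mq^{mn/2}\sin(\pi(n+m)y)\sin(\pi(n-m)x)\,.
\]
The summand is symmetric in $m$ and $n$, so we may instead sum over all even $m$ and odd $n$. The terms with $m$ and $n$ both even can be added, since they cancel in pairs. After replacing $m$ by $2m$, and exchanging $m$ and $n$ in the second cosine, we arrive at
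\[
 -2\pi i\sum_{m,n\geq1}q^{mn}\bigl(\cos\pi(2mu+nv)-\cos\pi(mu+2nv)\bigr).
\]
For $r+s$ even, the coefficient of $u^rv^s$ in this series is
\[
 \frac{2^{-s}-2^{-r}}{r!\,s!}(-2\pi i)^{r+s+1}\sum_{m,n\geq1}m^rn^sq^{mn}.
\]
Since $G(2j+1)=\zeta(2j+1)+\frac{(-2\pi i)^{2j+1}}{(2j)!}\sum_{m,n\geq1}m^{2j}q^{mn}$, we obtain
\[
 C(x,y)=\sum_{j\geq1,\ s\geq0}\frac{(1-4^{-j})(2j)!}{2^ss!\,(2j+s)!}(y^2-x^2)^s\bigl((y+x)^{2j}-(y-x)^{2j}\bigr)\GD^sG(2j+1)\,.
\]
Comparing coefficients in \eqref{eq:generating} now gives \eqref{eq:232}, with $c_{a,b}^{j,s}$ replaced by
\begin{equation}\label{eq:closed}
 2(-1)^j\left(\boldsymbol1_{s=0}\binom{2j}{2b+2}
 -\frac{(1-4^{-j})(2j)!}{2^ss!\,(2j+s)!}\sum_{k=0}^a(-1)^k\binom sk\binom{2j}{2a+1-2k}\right).
\end{equation}
On the other hand, the recursion \eqref{eq:c} is solved by
\[
 c_{a,b}^{j,s}=\frac{(2j)!}{2^ss!\,(2j+s)!}\sum_{k=0}^a(-1)^k\binom skc_{a-k,b}^{j,0}\,.
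\]
If $\binom{2j}{2b+2}\neq0$ and $j+s\leq a+b+1$, then $s\leq a$, and so $\sum_{k=0}^a(-1)^k\binom sk=\boldsymbol1_{s=0}$. Hence $c_{a,b}^{j,s}$ equals \eqref{eq:closed} in the range of \eqref{eq:232}.
\end{proof}

\begin{rem}
Eisenstein series and their derivatives no longer suffice in block degree two. Yu \cite[Remark~1.2]{Y} observed that, in our order of the indices,
\[
 3G(4,2,2)-6G(3,3,2)-2G(2,4,2)-4G(3,2,3)-8G(2,3,3)
\]
has real Fourier coefficients and is not quasimodular. Suppose that it lies in the $\QQ$-algebra generated by the $\GD^sG(k)$ with $k\geq2$. Multiple Eisenstein series of different weights are linearly independent, and $\GD$ raises the weight by two \cite[Main Theorems~A and~B]{BK}. So Yu's series is a quasimodular form plus a rational combination of $G(3)G(5)$, $G(3)\GD G(3)$ and $G(2)G(3)^2$. Put $g_k=G(k)-\zeta(k)$. The coefficients of $q,\ldots,q^4$ show that $g_3$, $g_5$, $\GD g_3$ and $G(2)g_3$ are linearly independent. Taking imaginary parts of the Fourier coefficients, we find that the combination is zero, a contradiction. We do not prove that the depth bound in Main Theorem~\ref{thm:B} is sharp for every $\ell$.
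\end{rem}

\bigskip

\noindent{\bf AI \& computational resource disclosure:} This paper was produced by an AI model, without computer calculations. As a check independent of the proof, initial Fourier coefficients in Main Theorem~\ref{thm:A} were compared directly for $\kk=(3)$, $(4)$, $(2,1)$, $(3,1)$ and $(2,1,1)$.

\end{document}
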